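\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[A Short Proof of Klein-Gordon Decay]{A short proof of decay for the
Klein-Gordon Equation with quadratic and variable coefficient cubic
nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear Klein-Gordon equation, dispersive decay, conservation laws}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lindblad and Soffer on
the decay of small solutions to the 1D Klein-Gordon equation with a quadratic
term and a variable coefficient cubic term. For compactly supported data in
$H^2\times H^1$ it yields the uniform rate $t^{-1/2}$. The pointwise bound comes
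from the conservation laws for energy and momentum, which show that a certain
density is almost constant along rays. No asymptotic equation for the solution
is derived, and the main tools are integration by parts and Plancherel's
theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the decay of small solutions to one dimensional Klein-Gordon
equations whose nonlinearity depends on the position. Such equations are models
for the stability of kinks. If a solution of the $\phi^4$ or sine-Gordon
equation is written as a kink plus a remainder, then the kink appears in the
coefficients of the equation for the remainder.

Free waves on the line have size $t^{-1/2}$, so neither a quadratic nor a cubic
nonlinearity is an integrable perturbation. The vector fields of Klainerman
\cite{Kl} and the normal forms of Shatah \cite{Sh} therefore have to be
supplemented by an argument which bounds the amplitude without any loss. For
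constant coefficients this was achieved by Delort \cite{Del}; see also
\cite{L-S1,H-N}. A variable coefficient adds a second difficulty, since it
destroys the Lorentz invariance on which the vector field method relies.

We consider the Cauchy problem
\begin{subequations}\label{KG}
\begin{align}
 \partial_t^2u-\partial_x^2u+u\ &=\ \alpha_0u^2+(\beta_0+\beta(x))u^3,
 \label{KG1}\\
 (u,\partial_tu)(0,x)\ &=\ (u_0,u_1)(x).
\end{align}
\end{subequations}
All quantities are real, $\alpha_0$ and $\beta_0$ are constants, and $\beta$ is
a smooth function with
\begin{equation}\label{beta}
 |\beta(x)|+|\beta'(x)|\ \lesssim\ (1+|x|)^{-2}.
\end{equation}
In particular $\beta$ may be any Schwartz function.

\begin{thm}\label{main}
For every $R>0$ there is an $\epsilon_0>0$ with the following property. If
$(u_0,u_1)$ is supported in $(-R,R)$ and
$\|u_0\|_{H^2}+\|u_1\|_{H^1}\leq\epsilon\leq\epsilon_0$, then the solution of
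\eqref{KG} is global, and for $t\geq0$
\begin{equation}\label{tdecay}
 |u(t,x)|\ \lesssim\ \frac{\epsilon}{(1+t)^{1/2}}.
\end{equation}
In particular
\begin{equation}\label{rhodecay}
 |u(t,x)|\ \lesssim\ \frac{\epsilon}{(1+\rho)^{1/2}},
 \qquad \rho=|t^2-x^2|^{1/2}.
\end{equation}
\end{thm}

Here and below, constants depend only on $\alpha_0,\beta_0,\beta$ and $R$. The
bound \eqref{rhodecay} follows from \eqref{tdecay} because $\rho\leq t+R$ on the
support of $u$. It is the main theorem of Lindblad and Soffer
\cite[Theorem 1.1]{L-S2}, who also fix the size of the support at the outset.
Another presentation was given by Sterbenz \cite{St}. Both proofs use a
Littlewood-Paley calculus on hyperboloids, and a cubic normal form whose
coefficients are estimated by stationary phase.

Lindblad, L\"uhrmann and Soffer \cite{LLS1,LLS2} later replaced the cubic normal
form by local decay estimates for the free propagator; see also \cite{Lu-Sch}.
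They obtained the rate $t^{-1/2}$ and the asymptotics, without compact support,
and in \cite{LLS2} for weighted $H^2$ data. Their theorems have $\alpha_0=0$,
but both papers remark that Shatah's method allows one to include $\alpha_0$.
Our contribution is thus the proof rather than the rate. In the works just
mentioned the amplitude is bounded by deriving an approximate ODE, for a
frequency truncation of the solution or for its Fourier profile. We replace this
step by two exact identities. We need no Littlewood-Paley theory, stationary
phase, linear decay estimates or hyperbolic coordinates. On the other hand we do
not determine the asymptotic phase of $u$, which is not part of the theorem.

\subsection{A description of the method}
Let
\[
 L=\partial_t^2-\partial_x^2+1,\qquad Z=t\partial_x+x\partial_t,\qquad
 c=\frac xt,\qquad D=\partial_t+c\,\partial_x .
\]
The boost $Z$ commutes with $L$, and $D$ differentiates along the rays
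$x/t=const$. The quantity we bound pointwise is
\begin{equation}\label{Q0}
 Q_0=\frac t2\big(u^2+u_t^2+2cu_tu_x+u_x^2\big)
    =\frac t2\big(u^2+(Du)^2+(1-c^2)u_x^2\big).
\end{equation}
To motivate this choice, take a wave $t^{-1/2}A(x/t)\cos(\rho+\theta)$ with
slowly varying $\theta$. Then $Q_0\approx A^2/2$, so $Q_0$ does not see a long
range correction of the phase. We will show that a small modification $Q$ of
$Q_0$ satisfies
\[
 DQ=\partial_x(Zu\,Du)+\{\text{small terms}\},
\]
and that $\partial_xQ$ is controlled by the energy of $Zu$. Averaging over an
interval of length $t^{1/2}$ makes the flux term integrable in time, and hardly
changes $Q$. The three nonlinear terms are treated at once in this step, since
they are part of the energy density.

It then remains to show that the energy of $Zu$ grows slowly. The equation for
$Zu$ has two dangerous terms. The first is $\partial_x(t\beta u^3)$, of size
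$t^{-1/2}$. It is the derivative of a localized function, and by local smoothing
such a source only needs to be measured in $L^2$ in time. This costs
$(\ln t)^{1/2}$, regardless of any resonances between $\beta$ and $u$. The
second is $2\alpha_0u\,Zu$, which we remove by Shatah's normal form. We do so
after applying $Z$, so that no bilinear operator has to be commuted with $Z$.

Several of these ideas have precedents. Bounding the amplitude by an energy,
without finding the phase, is done for the approximate ODE in \cite{L-S1,L-S2}.
Lindblad and Tao \cite[Section 2]{L-T} use a closely related combination of
conservation laws in timelike parallelograms to prove averaged decay for the
defocusing wave equation. The length $t^{1/2}$ is that of the wave packets of
Ifrim and Tataru \cite{I-T}. The gain from localization together with an $x$
derivative is the mechanism of \cite{LLS1}, and Chen and Pusateri \cite{C-P}
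treat localized cubic terms by smoothing estimates. Our proof of smoothing is
the classical one, see \cite{KPV}. The bilinear estimate in Section \ref{nf} is
a special case of the Coifman-Meyer theorem \cite{C-M}. We prove all the
estimates we use.

\subsection{Reduction of the main theorem to two bootstrap estimates}
We take for granted only the elementary local theory, which follows by iteration
from the energy inequality and $H^1\subset L^\infty$. Compactly supported data
in $H^1\times L^2$ have a unique local solution. It propagates with speed at
most one, keeps any higher Sobolev regularity of the data, and can be continued
as long as it stays bounded.

We translate time so that the data are given at $t_0=R+1$, and assume for now
that they are smooth. Then $u$ is smooth and supported where
\begin{equation}\label{supp}
 |x|\leq t-1 .
\end{equation}
Set
\[
 \|w\|_E^2=\|w\|_{H^1}^2+\|w_t\|_{L^2}^2,\qquad
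 \E(t)=\|u(t)\|_E+\|u_x(t)\|_E+\|Zu(t)\|_E .
\]
By the equation and Sobolev's inequality, $\E(t_0)\lesssim\epsilon$ and
$Q_0(t_0,x)\lesssim\epsilon^2$. The bootstrap assumption is
\begin{equation}\label{boot}
 Q_0\leq M^2\quad\text{on }[t_0,T]\times\R,
 \qquad\text{where}\quad 0<\epsilon\leq M\leq\epsilon^{1/2}.
\end{equation}
No constant will depend on $\epsilon$, $M$ or $T$. In the region \eqref{supp} we
have $1-c^2\geq1-|c|\geq(1+|x|)^{-1}$. Hence \eqref{Q0} and \eqref{boot} give
\begin{equation}\label{point}
 |u|+|Du|\lesssim Mt^{-1/2},\qquad
 |u_x|\lesssim Mt^{-1/2}(1+|x|)^{1/2}.
\end{equation}

\begin{prop}[Energy bound]\label{energy}
If \eqref{boot} holds and $\epsilon$ is sufficiently small, then
\begin{equation}\label{Ebound}
 \E(t)\leq C_0\,\epsilon\,t^{1/24},\qquad t_0\leq t\leq T .
\end{equation}
\end{prop}

\begin{prop}[Decay bound]\label{decay}
If \eqref{boot} and \eqref{Ebound} hold, then $Q_0\leq C_1\epsilon M$ on
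$[t_0,T]\times\R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $C_1$ so that $C_1\geq1$ and $Q_0(t_0,x)\leq C_1\epsilon^2$, and let
$M=2C_1\epsilon$. For small $\epsilon$ we have
$\epsilon\leq M\leq\epsilon^{1/2}$. Initially $Q_0\leq M^2/2$, and the two
propositions improve \eqref{boot} to $Q_0\leq M^2/2$. By continuity \eqref{boot}
holds as long as $u$ exists. Thus $|u|\lesssim\epsilon t^{-1/2}$, the solution
is global, and translating time back gives \eqref{tdecay}.

For data in $H^2\times H^1$ we mollify. This does not increase the norm and, on
a small enough scale, keeps the support in $(-R,R)$. The resulting solutions
obey \eqref{tdecay} uniformly. By the energy inequality for their differences
and Gr\"onwall's lemma, they converge in $H^1\times L^2$, uniformly on bounded
time intervals. The limit solves \eqref{KG} and obeys \eqref{tdecay}.
\end{proof}

Section \ref{cons} contains the two identities and the linear estimate.
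Proposition \ref{decay} is proved in Section \ref{dec}, and Proposition
\ref{energy} in Section \ref{nf}.

\section{Conservation Laws and Energy Estimates}\label{cons}

\subsection{The energy density along rays}
Let $F$ be the right hand side of \eqref{KG1}, and put
\[
 N=\tfrac13\alpha_0u^3+\tfrac14(\beta_0+\beta)u^4,\qquad
 k=\tfrac14\beta'u^4,
\]
so that $\partial_tN=Fu_t$ and $\partial_xN=Fu_x+k$. By the equation, the energy
and momentum densities
\[
 e=\tfrac12(u_t^2+u_x^2+u^2)-N,\qquad p=u_tu_x
\]
satisfy
\begin{equation}\label{laws}
 e_t=p_x,\qquad p_t=\partial_x(e-u^2+2N)-k .
\end{equation}
We define
\begin{equation}\label{Q}
 Q=te+xp+\tfrac12uu_t=Q_0-tN+\tfrac12uu_t .
\end{equation}
This is the density associated with the dilation multiplier $tu_t+xu_x+u/2$.

\begin{lem}[Derivatives of the density]\label{ident}
With $W=Zu$ we have
\begin{align}
 Q_x&=u_tW_t+u_xW_x+(u-F)W+\tfrac12(uu_{tx}-u_tu_x)-tk,\label{Qx}\\
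 DQ&=\partial_x(W\,Du)+r,\label{DQ}
\end{align}
where
\begin{equation}\label{r}
 r=\frac{uW_x-u_xW-uu_t}{2t}+\frac12uF-N-xk .
\end{equation}
\end{lem}

\begin{proof}
Let $q=te+xp$. Since $p_x=e_t$,
\[
 q_x=Ze+p=u_tZu_t+u_xZu_x+(u-F)W-tk+p .
\]
Inserting $Zu_t=W_t-u_x$ and $Zu_x=W_x-u_t$, and adding
$\frac12\partial_x(uu_t)$, gives \eqref{Qx}.

Next, \eqref{laws} and $cq_x=\partial_x(cq)-q/t$ give
\[
 Dq=\partial_x\big(tp+x(e-u^2+2N)+cq\big)+u^2-2N-xk-q/t .
\]
The expression under the derivative factors:
\[
 t(1+c^2)u_tu_x+tc(u_t^2+u_x^2)=t(u_x+cu_t)(u_t+cu_x)=W\,Du .
\]
Also $q/t=\frac12(u^2+u_tDu+u_xW/t)-N$. Therefore
\begin{equation}\label{Dq}
 Dq=\partial_x(W\,Du)+\frac12\big(u^2-u_tDu\big)-\frac{u_xW}{2t}-N-xk .
\end{equation}
Finally $W_x-u_t=t(u_{xx}+cu_{tx})$, so \eqref{KG1} can be written as
$D(u_t)=F-u+(W_x-u_t)/t$. Hence
\[
 D(uu_t)=u_tDu-u^2+uF+u(W_x-u_t)/t .
\]
Adding half of this to \eqref{Dq} proves \eqref{DQ}.
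\end{proof}

\subsection{The linear energy estimate}

\begin{lem}[Duhamel estimate with a localized source]\label{duhamel}
Suppose that
\[
 a_t=b+h_1,\qquad b_t=a_{xx}-a+h_2+g_x ,
\]
where all functions are real, smooth and rapidly decaying in $x$. Then
\begin{multline*}
 \|(a,b)(t)\|_{H^1\times L^2}\ \lesssim\ \|(a,b)(t_0)\|_{H^1\times L^2}
 +\int_{t_0}^t\|(h_1,h_2)(s)\|_{H^1\times L^2}\,ds\\
 +\int_\R\Big(\int_{t_0}^t(g^2+g_x^2)(s,x)\,ds\Big)^{1/2}dx .
\end{multline*}
\end{lem}

\begin{proof}
Take the Fourier transform in $x$, and let $\omega=(1+\xi^2)^{1/2}$ and
$z=\widehat b+i\omega\widehat a$. As $a$ and $b$ are real, $\|z\|_{L^2}$ is
equivalent to $\|(a,b)\|_{H^1\times L^2}$. We have
\[
 \partial_t(e^{-it\omega}z)
 =e^{-it\omega}\big(i\omega\widehat h_1+\widehat h_2+\widehat{g_x}\big).
\]
So it suffices to bound the $L^2$ norm of $\mathcal Tg_x$, where
\[
 \mathcal Tf(\xi)=\int_\R e^{-ix\xi}\int_{t_0}^te^{-is\omega}f(s,x)\,ds\,dx .
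\]
On each half line $\pm\xi>0$ we may use $\omega$ as the variable, with
$|d\omega|=|\xi|\omega^{-1}|d\xi|$. Minkowski's inequality in $x$ and
Plancherel's theorem in $s$ then give
\[
 \Big(\int_\R|\mathcal Tf|^2\,\frac{|\xi|}{\omega}\,d\xi\Big)^{1/2}
 \lesssim\int_\R\Big(\int_{t_0}^tf(s,x)^2\,ds\Big)^{1/2}dx .
\]
Apply this to $f=g$ and $f=g_x$, and note that
\[
 |\mathcal Tg_x|^2=\xi^2|\mathcal Tg|^2\leq|\xi|\,\omega\,|\mathcal Tg|^2
 =\frac{|\xi|}{\omega}\big(|\mathcal Tg|^2+|\mathcal Tg_x|^2\big).\qedhere
\]
\end{proof}

\section{Decay estimates}\label{dec}

In this section we assume \eqref{boot} and \eqref{Ebound}. We first estimate the
terms in Lemma \ref{ident} on intervals of length about $t^{1/2}$. The point is
that such an interval carries little of the energy of $u$.

\begin{lem}[Estimates on short intervals]\label{short}
If $t_0\leq t\leq T$ and $I$ is an interval of length at most $2t^{1/2}$, then
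\[
 \int_I\big(|Q_x|+|W\,Du|\big)\,dx\lesssim\epsilon M\,t^{-1/16},\qquad
 \int_I|r|\,dx\lesssim\epsilon M\,t^{-1}.
\]
\end{lem}

\begin{proof}
Choose $0\leq\chi\leq1$ equal to $1$ on $I$, supported within distance $1$ of
$I$, and with $|\chi'|\leq2$. By \eqref{point}, the $L^2$ norms of $u$ and $Du$
on the support of $\chi$ are $O(Mt^{-1/4})$. Hence
\[
 \int_Iu_x^2\,dx\leq-\int u\,\partial_x(\chi u_x)\,dx
 \lesssim Mt^{-1/4}\,\E(t)\lesssim M^2t^{-5/24}.
\]
Since $u_t=Du-cu_x$ and $|F|\lesssim|u|$, it follows that
\begin{equation}\label{local}
 \|(u,u_t,u_x,Du,F)\|_{L^2(I)}\lesssim Mt^{-5/48}.
\end{equation}
Each term in $Q_x+tk$, in $W\,Du$, and in the numerator in \eqref{r} is the
product of a function listed in \eqref{local} and a function with $L^2(\R)$ norm
at most $\E(t)$. Its $L^1(I)$ norm is therefore
\[
 \lesssim Mt^{-5/48}\cdot\epsilon t^{1/24}=\epsilon Mt^{-1/16}.
\]
For the remaining terms, \eqref{beta} and \eqref{point} give
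\[
 \int_\R|tk|\,dx\lesssim M^4t^{-1},\qquad
 \int_I\big(|uF|+|N|+|xk|\big)\,dx\lesssim M^3t^{-3/2}|I|\lesssim M^3t^{-1}.
\]
This suffices, because $M^4\leq M^3\leq\epsilon M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Fix a ray $x=c_0t$, a time $\tau\in[t_0,T]$, and a nonnegative
$\phi\in C_0^\infty(0,1)$ with integral one. For $\tau\leq t\leq\min(2\tau,T)$
let
\[
 \ell=t\tau^{-1/2},\qquad I=[c_0t,\,c_0t+\ell],\qquad
 \overline Q(t)=\int\phi(y)\,Q(t,c_0t+y\ell)\,dy .
\]
Then $t^{1/2}\leq\ell\leq2t^{1/2}$, so Lemma \ref{short} gives
\begin{equation}\label{osc}
 |Q(t,c_0t)-\overline Q(t)|\leq\int_I|Q_x|\,dx\lesssim\epsilon Mt^{-1/16}.
\end{equation}
For fixed $y$ the point $c_0t+y\ell=(c_0+y\tau^{-1/2})t$ moves along a ray, and
so
\[
 \frac{d}{dt}\overline Q
 =\frac1\ell\int\phi\Big(\frac{x-c_0t}{\ell}\Big)\,DQ(t,x)\,dx .
\]
We insert \eqref{DQ}, integrate the first term by parts, and use Lemma
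\ref{short} again:
\begin{equation}\label{drift}
 \Big|\frac{d}{dt}\overline Q\Big|
 \lesssim\frac1{\ell^2}\int_I|W\,Du|\,dx+\frac1\ell\int_I|r|\,dx
 \lesssim\epsilon Mt^{-17/16}.
\end{equation}
From \eqref{osc} and \eqref{drift} we obtain
\[
 |Q(t,c_0t)-Q(\tau,c_0\tau)|\lesssim\epsilon M\tau^{-1/16},\qquad
 \tau\leq t\leq\min(2\tau,T),
\]
uniformly in $c_0$. Summing over $\tau=2^jt_0$ and using
$|Q(t_0,x)|\lesssim\epsilon^2$, we find that $|Q|\lesssim\epsilon M$ on
$[t_0,T]\times\R$. Finally, by \eqref{Q}, \eqref{point} and
$\|u_t\|_{L^\infty}\lesssim\E(t)$,
\[
 |Q-Q_0|\lesssim M^3+Mt^{-1/2}\E(t)\lesssim\epsilon M.\qedhere
\]
\end{proof}

\section{Quadratic Normal Forms}\label{nf}

\subsection{A bilinear operator}
Shatah's normal form \cite{Sh} can be expressed through the single operator
\[
 B(f,g)(x)=\frac1{4\pi^2}\iint
 \frac{e^{ix(\xi+\eta)}\widehat f(\xi)\,\widehat g(\eta)}{P(\xi,\eta)}\,
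 d\xi\,d\eta,\qquad P=3+4(\xi^2+\xi\eta+\eta^2).
\]

\begin{lem}[Bilinear estimate]\label{bilinear}
For real $f,g\in C_0^\infty(\R)$,
\[
 \|B(f,g)\|_{H^1}+\|B(f_x,g)\|_{H^1}\lesssim\|f\|_{L^\infty}\|g\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $\varphi=e^{s\partial_x^2}f$ and $\psi=e^{s\partial_x^2}g$ be the solutions
of the heat equation with data $f$ and $g$. Then
\begin{equation}\label{heat}
 |\varphi|\leq\|f\|_{L^\infty},\qquad\|\psi\|_{L^2}\leq\|g\|_{L^2},\qquad
 \int_0^\infty\|\psi_x\|_{L^2}^2\,ds=\tfrac12\|g\|_{L^2}^2 .
\end{equation}
Since $P/2=\frac32+\xi^2+\eta^2+(\xi+\eta)^2$, we have
\[
 B(f,g)=\frac12\int_0^\infty
 e^{-s(1-\partial_x^2)}\big(e^{-s/2}\varphi\psi\big)\,ds,
\]
and likewise for $B(f_x,g)$ with $\varphi_x$ in place of $\varphi$. Take the
Fourier transform and apply Cauchy-Schwarz in $s$, using
$\int_0^\infty(1+\zeta^2)e^{-2s(1+\zeta^2)}ds=\frac12$. This gives
\[
 \|B(f,g)\|_{H^1}^2+\|B(f_x,g)\|_{H^1}^2\lesssim
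 \int_0^\infty e^{-s}\big(\|\varphi\psi\|_{L^2}^2
 +\|\varphi_x\psi\|_{L^2}^2\big)\,ds .
\]
The first term is bounded by \eqref{heat}. For the second, integration by parts
and the inequality $8|ab|\leq a^2+16b^2$ give
\begin{align*}
 \frac d{ds}\int\varphi^2\psi^2\,dx
 &=-\int\big(2\varphi_x^2\psi^2+8\varphi\varphi_x\psi\psi_x
    +2\varphi^2\psi_x^2\big)\,dx\\
 &\leq-\|\varphi_x\psi\|_{L^2}^2+14\|f\|_{L^\infty}^2\|\psi_x\|_{L^2}^2 .
\end{align*}
Integrating in $s$ and using \eqref{heat}, we get
$\int_0^\infty\|\varphi_x\psi\|_{L^2}^2\,ds
\leq8\|f\|_{L^\infty}^2\|g\|_{L^2}^2$.
\end{proof}

\subsection{The symbol calculation}
We write the normal form as a first order system, so that no time derivatives of
the source terms appear.

\begin{lem}[Normal form identity]\label{normal}
Suppose that $Lu=F$ and $Lw=G$, and set
\begin{align*}
 X&=B(u,w)+2B(u_t,w_t)+2B(u_x,w_x),\\
 Y&=2\partial_x\big(B(u_t,w_x)+B(u_x,w_t)\big)-B(u_t,w)-B(u,w_t).
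\end{align*}
Then
\begin{equation}\label{XY}
 X_t=Y+\mathcal R_1,\qquad Y_t=X_{xx}-X+uw+\mathcal R_2,
\end{equation}
where
\begin{align*}
 \mathcal R_1&=2B(F,w_t)+2B(u_t,G),\\
 \mathcal R_2&=2\partial_x\big(B(F,w_x)+B(u_x,G)\big)-B(F,w)-B(u,G).
\end{align*}
\end{lem}

\begin{proof}
We use the Leibniz rule for $B$, and substitute $u_{tt}=u_{xx}-u+F$ and
$w_{tt}=w_{xx}-w+G$. This gives the first identity directly. In
$Y_t+(1-\partial_x^2)X$, the terms containing $F$ or $G$ make up $\mathcal R_2$.
The terms bilinear in $(u_t,w_t)$ cancel, since $Y_t$ contributes
$2(\partial_x^2-1)B(u_t,w_t)$. The terms bilinear in $(u,w)$ have symbol
$P^{-1}$ times
\[
 \big[2(\xi+\eta)^2(1+\xi\eta)+2+\xi^2+\eta^2\big]
 +\big(1+(\xi+\eta)^2\big)(1-2\xi\eta)=P,
\]
where the square bracket comes from $Y_t$. Their sum is therefore $uw$.
\end{proof}

\subsection{Estimates for the differentiated equation}

\begin{proof}[Proof of Proposition \ref{energy}]
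By \eqref{laws} the integral of $e$ is conserved, and by \eqref{point} we have
$|N|\leq u^2/4$ for small $\epsilon$. Hence $\|u\|_E\lesssim\epsilon$.

Now let $w$ be $u_x$ or $Zu$. Differentiating \eqref{KG1} gives
\[
 Lw=G=2\alpha_0uw+g_x+h,
\]
where
\begin{align*}
 g&=\beta u^3, & h&=3\beta_0u^2w &&\text{if }w=u_x,\\
 g&=t\beta u^3, & h&=3\beta_0u^2w+3x\beta u^2u_t &&\text{if }w=Zu .
\end{align*}
Write $K(t)=\E(t)+\epsilon$. In both cases \eqref{beta}, \eqref{point} and
$M^2\leq\epsilon$ imply
\begin{gather}
 |g|+|g_x|\lesssim M^3t^{-1/2}(1+|x|)^{-3/2},\label{gbound}\\
 \|h\|_{L^2}\lesssim M^2t^{-1}K,\qquad
 \|G\|_{L^2}\lesssim Mt^{-1/2}K,\qquad
 \|F\|_{L^\infty}\lesssim M^2t^{-1}.\label{sources}
\end{gather}

Although $u_t$ and $u_x$ need not be $O(Mt^{-1/2})$, each of $u,u_t,u_x$ has the
form $f_0+\partial_xf_1$ with $|f_0|+|f_1|\lesssim Mt^{-1/2}$. This follows from
\eqref{point} and
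\[
 u_t=(Du+u/t)-\partial_x(cu).
\]
Lemma \ref{bilinear} therefore gives, for $v\in C_0^\infty(\R)$ and
$f\in\{u,u_t,u_x\}$,
\[
 \|B(f,v)\|_{H^1}\lesssim Mt^{-1/2}\|v\|_{L^2},\qquad
 \|B(F,v)\|_{H^1}\lesssim M^2t^{-1}\|v\|_{L^2}.
\]
Applying these bounds to each term in Lemma \ref{normal}, and using
\eqref{sources}, we obtain
\begin{equation}\label{XYbound}
 \|(X,Y)\|_{H^1\times L^2}\lesssim Mt^{-1/2}\|w\|_E,\qquad
 \|(\mathcal R_1,\mathcal R_2)\|_{H^1\times L^2}\lesssim M^2t^{-1}K .
\end{equation}

Set $(a,b)=(w,w_t)-2\alpha_0(X,Y)$. As $M$ is small, \eqref{XYbound} shows that
$\|(a,b)\|_{H^1\times L^2}$ is equivalent to $\|w\|_E$. By \eqref{XY} the
quadratic term cancels:
\[
 a_t=b-2\alpha_0\mathcal R_1,\qquad
 b_t=a_{xx}-a+(h-2\alpha_0\mathcal R_2)+g_x .
\]
We apply Lemma \ref{duhamel} with the bounds \eqref{gbound}--\eqref{XYbound},
and add the results for the two choices of $w$ to the bound for $\|u\|_E$. This
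gives
\[
 K(t)\lesssim\epsilon+M^2\int_{t_0}^tK(s)\,\frac{ds}s
 +M^3\big(\ln(t/t_0)\big)^{1/2}.
\]
The last term is bounded by the first two, since $K\geq\epsilon$ and
\[
 M^3\big(\ln(t/t_0)\big)^{1/2}\leq\epsilon M\big(\ln(t/t_0)\big)^{1/2}
 \leq\epsilon+\epsilon M^2\ln(t/t_0).
\]
Gr\"onwall's lemma now yields $K(t)\leq C_0\,\epsilon\,t^{CM^2}$. For small
$\epsilon$ we have $CM^2\leq C\epsilon\leq1/24$, which proves \eqref{Ebound}.
\end{proof}

\end{document}
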